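\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\title{A short existence proof for the planar Euler equations\\
with inflow and a Navier slip condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chemetov and Antontsev on the planar
Euler equations with a prescribed boundary flux and a Navier slip condition on
the inflow boundary: there is a weak solution with vorticity in $L^p$,
$2<p\le\infty$. We extend the velocity by zero and mollify it with a time lag,
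which turns the boundary into a smooth distribution of sources and sinks in the
plane. The resulting equation is solved by characteristics and estimated by one
convexity inequality. A single limit gives the solution, boundary condition
included. We also correct one hypothesis. The slip data must be $L^p$ in time,
as the original proof requires, and not $L^1$, as the original statement says.
The theorem fails for every time exponent below $p$.
\end{abstract}

\section{Introduction}

\subsection*{The problem and the theorem}

Let $\Omega\subset\R^2$ be a bounded domain with $C^2$ boundary $\Gamma$, outer
normal $n$, tangent $s=(-n_2,n_1)$ and curvature $k$, so that $\partial_sn=ks$.
Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. We consider the
incompressible Euler equations in $Q$ with initial vorticity $\omega_0$ and
boundary conditions
\[
 v\cdot n=a\ \text{ on }\Sigma,\qquad
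 2D(v)n\cdot s+\alpha\,v\cdot s=b\ \text{ on }\Sigma^-=\Gamma^-\times(0,T).
\]
Here $D(v)$ is the symmetric gradient, and $\Gamma^-$ is the inflow part of the
boundary: $a\le0$ on $\Sigma^-$ and $a\ge0$ on the rest of $\Sigma$. As in
\cite{CA}, the velocity is sought in the form
$v=\rot h=(\partial_2h,-\partial_1h)$. Then $a=\partial_sh$, so we assume
throughout that $a(\cdot,t)$ has mean zero on each component of $\Gamma$.

Let $\omega=\partial_1v_2-\partial_2v_1$. For smooth $v$ one has
$2D(v)n\cdot s=\omega+2\partial_sa-2k\,v\cdot s$ on $\Gamma$, so the slip
condition reads
\[
 \omega=\gamma\,v\cdot s+g\ \text{ on }\Sigma^-,\qquad
 \gamma=2k-\alpha,\quad g=b-2\partial_sa .
\]
This leads to the following notion, which is Definition~1 of \cite{CA}.

\begin{definition}
Let $2<p\le\infty$. A \emph{weak solution} is a pair $(\omega,h)$ with
$\omega\in L^\infty(0,T;L^p(\Omega))$ and $h\in L^\infty(0,T;W^{2,r}(\Omega))$
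for all finite $r\in(2,p]$, such that $-\Delta h=\omega$ in $Q$, the field
$v=\rot h$ satisfies $v\cdot n=a$ on $\Sigma$, and
\begin{equation}\label{weak}
 \int_Q\omega\,(\partial_t\psi+v\cdot\nabla\psi)+\int_\Omega\omega_0\,\psi(\cdot,0)
 =\int_{\Sigma^-}a\,(\gamma\,v\cdot s+g)\,\psi
\end{equation}
for all $\psi\in C^1(\overline Q)$ with support in
$(\Omega\cup\Gamma^-)\times[0,T)$.
\end{definition}

Write $a^\pm=\max(\pm a,0)$, and let $\mu$ be the measure on $\Sigma$ with
density $a^-$.

\begin{theorem}\label{main}
Let $2<p\le\infty$ and
\[
 a\in L^\infty(0,T;W^{1,p}(\Gamma)),\qquad
 \alpha,b\in L^p(0,T;L^p(\Gamma^-)),\qquad \omega_0\in L^p(\Omega).
\]
Then a weak solution exists. In fact it suffices that $\alpha,b\in L^p(\mu)$,
and \eqref{weak} holds for every $\psi\in C^1(\overline Q)$ such that
$\psi(\cdot,T)=0$ and $a^+\psi=0$ on $\Sigma$.
\end{theorem}

The first assertion is Theorem~1 of \cite{CA}, with one necessary correction.
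The hypothesis printed there (we follow the arXiv version) is
$\alpha,b\in L^1(0,T;L^p(\Gamma^-))$. However, the Gronwall argument in
\cite[\S4.2]{CA} needs $\int_{\Gamma^-}(|\gamma|^p+|g|^p)$ to be integrable in
time, which is the hypothesis above, and the case $p=\infty$ is obtained there
by letting the exponent tend to infinity. The printed statement is false, and
$p$ is the smallest time exponent for which the theorem holds.

\begin{proposition}\label{sharp}
Let $2<p\le\infty$ and $1\le r<p$. If either one of $\alpha$, $b$ is only
assumed to lie in $L^r(0,T;L^p(\Gamma^-))$, a weak solution need not exist, even
if all the other data are smooth.
\end{proposition}

\subsection*{Earlier proofs}

When $\gamma=0$ the entering vorticity is prescribed. Yudovich \cite{Y} solved
this problem for smooth data. Mamontov and Uvarovskaya \cite{MU} used his
solutions to treat vorticity in $L^p$, $p>4/3$. Vanishing viscosity
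constructions are given in \cite{CC2}, and, for a wider range of $p$, by Bravin
and Sueur \cite{BS} and Bravin \cite{Br}. The underlying linear theory, with
traces, is due to Boyer \cite{Bo}.

For general $\gamma$ the theorem is due to Chemetov and Antontsev \cite{CA}.
They regularize the data, truncate and time-average the vorticity, add
viscosity, and apply parabolic theory and Schauder's fixed point theorem. They
then take two successive limits, using two boundary layer lemmas, the
DiPerna--Lions theory and a nonlocal Gronwall lemma. The same method was applied
to the lake equations, with $1<p\le\infty$, in \cite{CCG}. Chemetov and Cipriano
\cite{CC1} obtained solutions as strong inviscid limits of Navier--Stokes flows.
All the proofs we know for general $\gamma$ pass through a viscous problem.

\subsection*{What is new}

Apart from Proposition~\ref{sharp}, the contribution is the proof. It starts
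from the observation that a smooth solution, extended by zero outside $\Omega$,
satisfies
\[
 \dv v=(a^--a^+)\,\delta_\Gamma,\qquad
 \partial_t\omega+\dv(\omega v)=(a^-f-a^+\omega)\,\delta_\Gamma
\]
in the whole plane, where $f=\gamma\,v\cdot s+g$ and $\delta_\Gamma$ is arc
length on $\Gamma$. We smooth $v$, $a^\pm\delta_\Gamma$ and $a^-f\delta_\Gamma$
with \emph{the same} kernel. This preserves the first identity exactly, and with
it the $L^p$ estimate. The boundary condition has become a source term, so it
passes to the limit directly.

There is one parameter and one limit. No parabolic theory, fixed point theorem,
boundary layer analysis, renormalization or earlier result on inflow problems is
used. Besides elementary analysis we need only the following textbook fact
\cite[Theorem~2.4.2.5 and \S1.4]{G}.

\begin{itemize}
\item[(E)] For $2<q<\infty$ the map $h\mapsto(-\Delta h,h|_\Gamma)$ is an
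isomorphism of $W^{2,q}(\Omega)$ onto $L^q(\Omega)\times W^{2-1/q,q}(\Gamma)$,
and $W^{2,q}(\Omega)$ embeds compactly in $C^1(\overline\Omega)$.
\end{itemize}

Some of the devices are borrowed. Mollifying the transporting velocity goes back
to Leray \cite{L}, and doing so with a time lag is the retarded mollification of
Caffarelli, Kohn and Nirenberg \cite{CKN}. The convexity argument is the one
familiar from upwind schemes. The space $L^p(\mu)$ is the usual one for inflow
data \cite{Bo,BS}.

\section{Proof of Theorem \ref{main}}

Let $q=p$ if $p<\infty$ and $q=3$ if $p=\infty$, and put $q'=q/(q-1)$ and
$P=\R^2\times(0,T)$. Since $a$ and $k$ are bounded, $\mu$ is finite and
$\gamma,g\in L^p(\mu)$. Constants $C$ do not depend on the parameter $\eps$
introduced below.

\paragraph{The velocity.}
Let $A\in L^\infty(0,T;W^{2,q}(\Gamma))$ satisfy $\partial_sA=a$. Given
$w\in L^\infty(0,T;L^q(\Omega))$, let $h[w]$ solve $-\Delta h=w$ in $\Omega$,
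$h=A$ on $\Gamma$, at each time, and set
\[
 v[w]=\rot h[w],\qquad f[w]=\gamma\,v[w]\cdot s+g .
\]
If $w$ is defined on the whole plane, we first restrict it to $\Omega$. We have
$\dv v[w]=0$ and $v[w]\cdot n=a$. By (E),
\begin{equation}\label{K}
 v[w](t)=Kw(t)+V(t),
\end{equation}
where $K:L^q(\Omega)\to C(\overline\Omega;\R^2)$ is a compact linear operator
and $V=v[0]\in L^\infty(0,T;C(\overline\Omega;\R^2))$. In particular
$f[w]\in L^p(\mu)$.

\paragraph{The mollifier.}
Fix a smooth $\rho\ge0$ on $\R^3$ with integral $1$ and compact support in
$\{|x|<1,\ 1<t<2\}$. Put $\rho_\eps(z)=\eps^{-3}\rho(z/\eps)$, where $z=(x,t)$.
For $F\in L^1(Q)$ and $G\in L^1(\Sigma)$ define functions in $C_c^\infty(\R^3)$
by
\[
 J_\eps F(z)=\int_Q\rho_\eps(z-\zeta)F(\zeta)\,d\zeta,\qquad
 B_\eps G(z)=\int_\Sigma\rho_\eps(z-\zeta)G(\zeta)\,d\zeta ,
\]
the second integral being taken with respect to surface measure. The first
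function vanishes where $\dist(x,\Omega)\ge\eps$, and the second where
$\dist(x,\Gamma)\ge\eps$. Their values at time $t$ depend only on $F$ and $G$ at
times before $t-\eps$. Fubini's theorem gives
\begin{equation}\label{mass}
 \int_0^t\!\!\int_{\R^2}B_\eps G\le\int_0^t\!\!\int_\Gamma G
 \qquad\text{if }G\ge0\text{ and }0\le t\le T.
\end{equation}
If $G_\eps\to G$ in $L^1(\Sigma)$ as $\eps\to0$, and $\varphi$ is bounded and
continuous on $P$, then
\begin{equation}\label{conv}
 \int_P\varphi\,B_\eps G_\eps
 =\int_\Sigma G_\eps(\zeta)\Big(\int_P\rho_\eps(z-\zeta)\varphi(z)\,dz\Big)d\zeta
 \longrightarrow\int_\Sigma\varphi\,G ,
\end{equation}
because the inner integral is bounded and tends to $\varphi(\zeta)$. Finally,
let $v=v[w]$ and write $\zeta=(y,\tau)$. The divergence theorem in $\Omega$
gives the key identity
\begin{equation}\label{div}
 \dv J_\eps v=-\int_Q\nabla_y\big[\rho_\eps(\,\cdot-\zeta)\big]\cdot v(\zeta)\,d\zeta
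 =-B_\eps a=B_\eps a^--B_\eps a^+ .
\end{equation}

\paragraph{Step 1. Approximate solutions.}
Let $\omega_0^\eps$ be a standard mollification, at scale $\eps$, of
$\omega_0\mathbf 1_\Omega$. We solve on $\R^2\times[0,T]$ the problem
\begin{equation}\label{app}
 \partial_tw+\dv(w\,J_\eps v)=B_\eps(a^-f)-w\,B_\eps a^+,\qquad
 w(0)=\omega_0^\eps,
\end{equation}
with $v=v[w]$ and $f=f[w]$.

For \emph{given} $v$ and $f$, \eqref{app} is a linear transport equation with
smooth, compactly supported coefficients. By the method of characteristics it
has a unique smooth solution. This solution vanishes where
$\dist(x,\Omega)>\eps$, since there $w(0)=0$ and $\partial_tw=0$.

Put $w^0=0$, and let $w^{j+1}$ be the solution for $v=v[w^j]$ and $f=f[w^j]$. If
$w^{j+1}=w^j$ for $0<t\le j\eps$, then, because of the time lag, the equations
for $w^{j+2}$ and $w^{j+1}$ coincide for $t\le(j+1)\eps$, and so do their
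solutions. The hypothesis is empty for $j=0$. Hence the iteration becomes
stationary once $j\eps\ge T$, and it yields a smooth solution $w_\eps$ of the
nonlinear problem. Write $v_\eps=v[w_\eps]$, $f_\eps=f[w_\eps]$ and
$u_\eps=J_\eps v_\eps$.

\paragraph{Step 2. The estimate.}
By \eqref{div}, equation \eqref{app} is equivalent to
\[
 (\partial_tw_\eps+u_\eps\cdot\nabla w_\eps)(z)
 =\int_\Sigma\rho_\eps(z-\zeta)\big(f_\eps(\zeta)-w_\eps(z)\big)\,d\mu(\zeta).
\]
Let $r\in(2,p]$ be finite and $\beta(\xi)=|\xi|^r$. Multiply by
$\beta'(w_\eps(z))$ and use the convexity inequality
$\beta'(w)(f-w)\le\beta(f)-\beta(w)$. Returning to divergence form by
\eqref{div}, we get
\[
 \partial_t|w_\eps|^r+\dv\big(|w_\eps|^ru_\eps\big)
 \le B_\eps\big(a^-|f_\eps|^r\big)-|w_\eps|^rB_\eps a^+ .
\]
Integrate over $\R^2\times(0,t)$ and use \eqref{mass}:
\begin{equation}\label{est}
 \|w_\eps(t)\|_{L^r(\R^2)}^r+\int_0^t\!\!\int_{\R^2}|w_\eps|^rB_\eps a^+
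 \le\|\omega_0\|_{L^r(\Omega)}^r+\int_0^t\!\!\int_\Gamma a^-|f_\eps|^r .
\end{equation}
Take $r=q$. By \eqref{K}, the last term is at most
\[
 C\int_0^tm(\tau)\big(1+\|w_\eps(\tau)\|_{L^q}^q\big)\,d\tau,\qquad
 m=\int_\Gamma a^-(|\gamma|+|g|)^q\in L^1(0,T).
\]
Gronwall's lemma therefore bounds both sides of \eqref{est}. With \eqref{K} this
gives
\begin{equation}\label{bounds}
 \sup_t\|w_\eps(t)\|_{L^q}\le C,\qquad \int_P|w_\eps|^qB_\eps a^+\le C,\qquad
 |v_\eps|\le C,\qquad|u_\eps|\le C .
\end{equation}
If $p=\infty$, it follows that $\|f_\eps\|_{L^\infty(\mu)}\le C$. Taking $r$-th
roots in \eqref{est} and letting $r\to\infty$, we obtain $|w_\eps|\le C$. Thus
$\sup_t\|w_\eps(t)\|_{L^p}\le C$ in all cases.

\paragraph{Step 3. Compactness.}
Let $\varphi\in C_c^\infty(\R^2\setminus\Gamma)$. For small $\eps$ the right
side of \eqref{app} vanishes on the support of $\varphi$, so
\[
 \Big|\frac{d}{dt}\int_{\R^2}w_\eps\varphi\Big|
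 =\Big|\int_{\R^2}w_\eps\,u_\eps\cdot\nabla\varphi\Big|
 \le C\|\nabla\varphi\|_{L^{q'}} .
\]
Apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable family
of such $\varphi$ that is dense in $L^{q'}(\R^2)$. In view of \eqref{bounds}, we
obtain a sequence $\eps\to0$ and a weakly continuous $\omega:[0,T]\to L^q(\R^2)$
such that
\[
 w_\eps(t)\rightharpoonup\omega(t)\quad\text{in }L^q(\R^2)
 \text{ for every }t\in[0,T].
\]
The limit vanishes outside $\Omega$ and satisfies $\|\omega(t)\|_{L^p}\le C$.
Put $h=h[\omega]$, $v=v[\omega]$ and $f=f[\omega]$. By (E), the pair
$(\omega,h)$ meets every requirement of the definition except possibly
\eqref{weak}.

Since $K$ is compact, $v_\eps(t)-v(t)=K(w_\eps(t)-\omega(t))$ tends to $0$
uniformly on $\overline\Omega$ for each $t$. By dominated convergence,
$v_\eps\to v$ in $L^{q'}(Q)$ and
\begin{equation}\label{lim}
 w_\eps\rightharpoonup\omega\ \text{ in }L^q(P),\qquad
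 a^-f_\eps\to a^-f\ \text{ in }L^1(\Sigma).
\end{equation}
As $\rho_\eps$ is an approximate identity, we also have
\begin{equation}\label{limu}
 \|u_\eps-v\mathbf 1_Q\|_{L^{q'}(P)}
 \le\|v_\eps-v\|_{L^{q'}(Q)}+\|J_\eps v-v\mathbf 1_Q\|_{L^{q'}(P)}\to0 .
\end{equation}

\paragraph{Step 4. The limit.}
Let $\psi\in C^1(\overline Q)$ satisfy $\psi(\cdot,T)=0$, and $a^+\psi=0$ on
$\Sigma$. Every test function in the definition is of this kind. Extend $\psi$
in the variable $x$, by the usual reflection and cutoff, to a function in
$C^1_c(\R^2\times[0,T])$ that vanishes at $t=T$. Testing \eqref{app} gives
\[
 \int_Pw_\eps(\partial_t\psi+u_\eps\cdot\nabla\psi)
 +\int_{\R^2}\omega_0^\eps\,\psi(\cdot,0)
 =-\int_P\psi\,B_\eps(a^-f_\eps)+\int_P\psi\,w_\eps B_\eps a^+ .
\]
By \eqref{lim} and \eqref{limu}, the left side tends to the left side of
\eqref{weak}. By \eqref{lim} and \eqref{conv}, the first term on the right tends
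to $-\int_\Sigma a^-f\psi$, which is the right side of \eqref{weak}. For the
last term, H\"older's inequality, \eqref{bounds} and \eqref{conv} give
\[
 \Big|\int_P\psi\,w_\eps B_\eps a^+\Big|
 \le C\Big(\int_P|\psi|^{q'}B_\eps a^+\Big)^{1/q'}
 \longrightarrow C\Big(\int_\Sigma|\psi|^{q'}a^+\Big)^{1/q'}=0 .
\]
This proves \eqref{weak} and the theorem. \qed

\begin{remark}
The set $\Gamma^-$ enters the proof only through $a^-$. It therefore needs no
regularity, and it may depend on time.
\end{remark}

\section{Proof of Proposition \ref{sharp}}

This section is not needed for the existence proof. Let $\Omega$ be the unit
disc, $T=1$, $a=x_1$, $\Gamma^-=\Gamma\cap\{x_1<0\}$ and $\omega_0=0$. Then
$k=1$, $V=e_1=(1,0)$ and $V\cdot s=-x_2$. With the convention $1/\infty=0$, put
\[
 \lambda(t)=t^{-1/p}\log(1/t).
\]
This function is positive and decreasing on $(0,1)$, and it lies in $L^r(0,1)$
for every $r<p$. Take either $(\gamma,g)=(0,\lambda)$ or
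$(\gamma,g)=(\lambda,0)$, that is,
\[
 (\alpha,b)=(2,\ 2\partial_sa+\lambda)\qquad\text{or}\qquad
 (\alpha,b)=(2-\lambda,\ 2\partial_sa).
\]

Suppose that $(\omega,h)$ is a weak solution. Since $\partial_sh=a$, the
function $h-x_2$ is constant on $\Gamma$ for almost every $t$. Hence
$v=K\omega+e_1$, and $v$ is bounded. For $\varphi\in C_c^\infty(\Omega)$,
\eqref{weak} gives
\[
 \int_\Omega\omega(t)\varphi=\int_0^t\!\!\int_\Omega\omega\,v\cdot\nabla\varphi
 \qquad\text{for almost every }t.
\]
So $\omega(t)\rightharpoonup0$ in $L^q(\Omega)$ as $t\to0$ outside a null set.
Since $K$ is compact, $v(t)\to e_1$ uniformly along these times. Let
$U=\{x_1<0,\ x_2<-1/2\}$. For both choices of the data we conclude that
\begin{equation}\label{lower}
 \gamma\,v\cdot s+g\ge\tfrac14\lambda(t)\quad\text{on }\Gamma\cap U
 \text{ for almost every small }t.
\end{equation}

Fix $0\le\chi\in C_c^\infty(U)$, not identically zero on $\Gamma$. Fix a smooth
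$\eta\ge0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small
$\delta>0$ use in \eqref{weak} the test function
\[
 \psi(x,t)=\chi(x)\,\eta\Big(\frac{t+1-|x|^2}{\delta}\Big).
\]
Its first derivatives are $O(1/\delta)$. In $\overline Q$ it vanishes unless
$t\le2\delta$ and $x$ lies in an annulus of area $2\pi\delta$. Since
$\omega\in L^\infty(0,T;L^p(\Omega))$, H\"older's inequality bounds the modulus
of the left side of \eqref{weak} by $C\delta^{1-1/p}$. By \eqref{lower}, the
modulus of the right side is at least
\[
 c\int_0^\delta\lambda(t)\,dt\ge c\,\delta\lambda(\delta)
 =c\,\delta^{1-1/p}\log(1/\delta).
\]
Here $C$ and $c>0$ do not depend on $\delta$. Letting $\delta\to0$ gives a
contradiction. \qed

\end{document}
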